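# How to Send a Real Number Using a Single Bit (with Short Proofs)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben Basat, Mitzenmacher, and Vargaftik bounded the worst-case expected squared error of conveying a number $x\in[0,1]$ in one bit, for biased and unbiased estimates and for varying amounts of shared randomness. We give short, self-contained proofs of every bound in their table of results. Their variance formula follows from counting consecutive integers, and both of their three-point lower bounds follow from completing one square. Their two computer-assisted bounds, $0.0459$ and $0.04599$, follow from elementary integrals, which also show that the optimum between them is exactly $1/(8e)$.

## 1 Introduction

A sender holds a number $x\in[0,1]$ and may transmit one bit, from which a receiver must produce an estimate $\widehat x$. How small can the expected squared error be on the worst input? The question arises in gradient compression, where there may be only one bit per coordinate. Its answer depends on whether the estimate must be unbiased and on how much randomness the parties share.

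Ben Basat, Mitzenmacher, and Vargaftik [1] studied these variants. Their main result is a table of upper and lower bounds, proved by several different methods. The variance of their unbiased algorithm is derived through a periodicity lemma with a long computational proof. Their unbiased lower bound uses symmetrization, a case analysis, and a nonlinear minimization. For biased algorithms on $[0,1]$, their lower bound is checked by clustering a discretization with $10^6$ points, and their best algorithm is the output of a numerical solver.

The closest related work concerns unbiased algorithms on random inputs. Brady [2] derived the optimal average variance $\pi^2/64-1/12$ for a uniform input. Jiang, Gao, and Cai [3] proved this formula and extended it to general distributions. We borrow two ideas from these works. The rearrangement step and the function $\sqrt{u(1-u)}$ in Section 4.1.2 appear in [3, Lemma 15]. Pairs of estimates whose distances from the center have a constant product, which we use in Section 6.2.2, appear in Brady's algorithm (see [3, Corollary 2]). We also use the averaging idea behind Yao's principle [6]. No result from these papers is assumed.

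**Our contribution:** We prove every bound in the table of [1], at equal or greater strength and without a computer. The algorithms of Sections 3, 5, 6.1, and 6.2.1 are those presented in [1]. We replace their sequence of increasingly refined biased algorithms by a single explicit one and show that it is optimal. To our knowledge, the optimal value $1/(8e)=0.0459849\ldots$ is new. Table 1 locates each proof.

| Scenario | Bound in [1] | Proved here |
|---|---|---|
| No shared randomness, unbiased | $1/4$, optimal | Same (§3.1) |
| No shared randomness, biased | $1/16$, optimal | Same (§3.2) |
| $\ell$ shared bits, private randomness, unbiased | $\frac16(\frac12+4^{-\ell})$ | Same (§5) |
| $\ell$ shared bits only, unbiased | Impossible | Same (§6) |
| One shared bit only, biased | $1/20$ | Same (§6.2.1) |
| Eight shared bits only, biased | $\approx0.04599$ | Below $0.045987$ (§6.2.3) |
| Lower bound on $[0,1]$, unbiased | $1/16$ | Same (§4.2) |
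| Lower bound on $[0,1]$, biased | $\approx0.0459$ | $1/(8e)$, tight (§4.1.2, §6.2.2) |
| $x\in\{0,1/2,1\}$, unbiased | $1/16$, optimal | Same (§4.2, §5) |
| $x\in\{0,1/2,1\}$, biased | $3/4-1/\sqrt2$, optimal | Same (§4.1.1, §6.1) |

*Table 1: The results of [1] and their proofs here. The lower bounds in the last four rows allow unlimited randomness. The algorithms in the last two rows use one shared bit and no private randomness.*

## 2 Preliminaries

Write $[n]=\{0,\dots,n-1\}$, and let $\mathbf 1_G$ be the indicator of an event $G$.

**Problem statement:** The sender computes a bit $X$ from $x$, a shared random value $h$, and her private randomness. The receiver computes a real number $\widehat x$ from $X$, $h$, and his private randomness. These three random sources, called the *coins*, are independent of each other and of the input, and all rules are measurable. The *cost* is $\sup_x\mathbb E[(\widehat x-x)^2]$, which we may assume finite when proving lower bounds. An algorithm is *unbiased* if $\mathbb E[\widehat x]=x$ for every permitted input. In the *biased* setting this is not required.

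In Sections 4 and 6 we center the input by setting
$$y=2x-1,\qquad \widehat y=2\widehat x-1,\qquad R(y)=\mathbb E[(\widehat y-y)^2].$$
The cost is then $\frac14\sup_yR(y)$, and the inputs $0,1/2,1$ become $-1,0,1$.

## 3 Algorithms without Shared Randomness

Let $m_i$ be the receiver's mean output on bit $i$, with the bits labeled so that $m_0\le m_1$. If only one bit is ever sent, take $m_0=m_1$. Conditioning on the bit and applying Jensen's inequality gives, for every $x$,
$$m_0\le\mathbb E[\widehat x]\le m_1,\qquad \mathbb E[(\widehat x-x)^2]\ge\min_i\,(m_i-x)^2.\tag{1}$$

### 3.1 Randomized Rounding

Taking $\widehat x=X\sim\mathrm{Bernoulli}(x)$ is unbiased and has variance $x(1-x)\le1/4$.

**Theorem 1.** *Without shared randomness, unbiasedness forces a cost of at least $1/4$.*

*Proof.* By (1), unbiasedness at $0$ and $1$ gives $m_0\le0$ and $m_1\ge1$. Now apply the second part of (1) at $x=1/2$. ∎

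### 3.2 Deterministic Rounding

Rounding $x$ to the nearer of $1/4$ and $3/4$ has cost $1/16$.

**Theorem 2.** *Without shared randomness, no algorithm has cost below $1/16$.*

*Proof.* Otherwise, by (1), each of $0,1/2,1$ is at distance less than $1/4$ from $m_0$ or $m_1$. Two of them are that close to the same $m_i$, so they are less than $1/2$ apart, which is false. ∎

## 4 Lower Bounds

In this section the parties have unlimited shared and private randomness. We use just one property of the model: once all the coins are fixed, the estimate takes at most two values as the input varies.

**Lemma 3.** *Let $a,b,c$ be the estimates obtained on the inputs $y=-1,0,1$ with the same coins. For all $\lambda,t>0$,*
$$(a+t)^2+\lambda b^2+(c-t)^2\ge\frac{\lambda t^2}{1+\lambda}.$$

*Proof.* Two of $a,b,c$ are equal. If $a=b$, the first two terms sum to
$$(1+\lambda)\Big(b+\frac t{1+\lambda}\Big)^2+\frac{\lambda t^2}{1+\lambda}.$$
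The case $b=c$ is symmetric. If $a=c$, the outer terms sum to $2a^2+2t^2\ge2t^2$. ∎

### 4.1 Lower Bounds for Biased Algorithms

#### 4.1.1 The $\{0,1/2,1\}$ case

**Theorem 4.** *Every algorithm for $x\in\{0,1/2,1\}$ has cost at least $3/4-1/\sqrt2$.*

*Proof.* Take expectations in Lemma 3 with $\lambda=\sqrt2$ and $t=1$:
$$R(-1)+\sqrt2\,R(0)+R(1)\ge2-\sqrt2.$$
Hence $\max R\ge(2-\sqrt2)/(2+\sqrt2)=3-2\sqrt2$. Divide by $4$. ∎

#### 4.1.2 The $[0,1]$ case

As in [1], the hard input has an atom at each endpoint and a continuous part in the middle. We choose the middle part so that all thresholds inside it are equally good. This removes the need to search for the best deterministic algorithm.

Let $w=1/(e+1)$, and define $Q$ on $[0,1]$ by
$$Q(u)=\begin{cases}1&\text{if }u<w,\\[2pt] \dfrac{1-2u}{2\sqrt{e\,u(1-u)}}&\text{if }w\le u\le1-w,\\[6pt] -1&\text{if }u>1-w.\end{cases}$$
The hard input is $Y=Q(U)$, where $U$ is uniform on $[0,1]$ and independent of the coins.

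**Theorem 5.** *Every algorithm for $x\in[0,1]$ has cost at least $1/(8e)>0.0459$.*

*Proof.* The middle piece of $Q$ is the derivative of the concave function $g(u)=\sqrt{u(1-u)/e}$. We have $Q(w)=(1-1/e)/2<1$ and $Q(1-u)=-Q(u)$. Thus $Q$ is nonincreasing, $Y\in[-1,1]$, and $\mathbb E[Y]=0$.

Since $g(w)=w$, the integral $\int_0^pQ$ equals $g(p)$ for $p\in[w,1-w]$. On each outer interval it is a chord of $g$, so it is at most $g(p)$. Among sets of measure $p$, the interval $[0,p]$ maximizes the integral of a nonincreasing function. Therefore every event $G$ of probability $p$ determined by $U$ satisfies
$$\mathbb E[Y\mathbf 1_G]\le\int_0^pQ(u)\,du\le\sqrt{p(1-p)/e}.\tag{2}$$
Also, $\int_w^{1-w}\frac{du}{u(1-u)}=2\ln\frac{1-w}w=2$, so
$$\mathbb E[Y^2]=2w+\frac1e\int_w^{1-w}\Big(\frac1{4u(1-u)}-1\Big)du=2w+\frac1e\Big(2w-\frac12\Big)=\frac3{2e}.$$

Now fix the coins. The estimate has the form $\widehat y=v+d\,\mathbf 1_G$ with constants $v$ and $d\ge0$. Put $p=\Pr[G]$ and $\sigma=d\sqrt{p(1-p)}$. By (2),
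$$\mathbb E[(\widehat y-Y)^2]\ge\operatorname{Var}[d\,\mathbf 1_G-Y]\ge\sigma^2-\frac{2\sigma}{\sqrt e}+\frac3{2e}=\Big(\sigma-\frac1{\sqrt e}\Big)^2+\frac1{2e}.$$
Averaging over the coins gives $\sup R\ge\mathbb E[R(Y)]\ge1/(2e)$. Divide by $4$. ∎

### 4.2 Lower Bound for Unbiased Algorithms

For an unbiased estimate, the mean squared distance to any fixed point determines the variance. We can therefore use Lemma 3 with the points $\pm t$ placed outside the input range.

**Theorem 6.** *Every unbiased algorithm for $x\in\{0,1/2,1\}$, and hence every unbiased algorithm for $x\in[0,1]$, has cost at least $1/16$.*

*Proof.* Take expectations in Lemma 3 with $\lambda=2$ and $t=3/2$. Since $\mathbb E[a]=-1$ and $\mathbb E[c]=1$, we get
$$\Big(R(-1)+\frac14\Big)+2R(0)+\Big(R(1)+\frac14\Big)\ge\frac32.$$
Hence $\max R\ge1/4$, and the cost is at least $1/16$. ∎

## 5 Algorithms with Unbounded Private Randomness

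Let $n=2^\ell$. In the unbiased algorithm of [1], the shared value $h$ is uniform on $[n]$, the sender privately draws $r$ uniformly from $(0,1)$, and
$$X=\mathbf 1_{h+r\le nx},\qquad \widehat x=X+\frac{h-(n-1)/2}{n}.$$
We show that this amounts to randomly rounding $x$ to a multiple of $1/n$ and then adding centered uniform noise. This is a discrete form of the classical fact that subtractive dithering has a uniform error [4, 5].

**Theorem 7.** *The algorithm is unbiased. If $\theta$ is the fractional part of $2^\ell x$, then*
$$\operatorname{Var}[\widehat x]=\frac{1-4^{-\ell}}{12}+4^{-\ell}\,\theta(1-\theta)\le\frac16\Big(\frac12+4^{-\ell}\Big).$$

*Proof.* Let $K=\lfloor nx\rfloor+\mathbf 1_{r\le\theta}\in\{0,\dots,n\}$. It has mean $nx$ and variance $\theta(1-\theta)$, and $X=1$ exactly when $h<K$.

Fix $r$. Adding $nX$ to $h$ moves the values $0,\dots,K-1$ to $n,\dots,n+K-1$ and leaves the others in place. Hence $h+nX$ is uniform on the $n$ consecutive integers starting at $K$. So, given $r$, the variable $n\widehat x=h+nX-(n-1)/2$ has mean $K$ and variance $(n^2-1)/12$.

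The laws of total expectation and total variance now give
$$\mathbb E[n\widehat x]=nx,\qquad \operatorname{Var}[n\widehat x]=\frac{n^2-1}{12}+\theta(1-\theta).$$
Divide the variance by $n^2$ and use $\theta(1-\theta)\le1/4$. ∎

**The $x\in\{0,1/2,1\}$ case:** With $\ell=1$, all three inputs have $\theta=0$. The cost is therefore $1/16$, matching Theorem 6. Since $K=2x$ does not depend on $r$, no private randomness is needed.

## 6 Algorithms without Private Randomness

Suppose that $\ell$ shared bits are the only randomness. Then $\mathbb E[\widehat x]$ is determined by the list of messages sent for the $2^\ell$ values of $h$. There are finitely many such lists, so no algorithm is unbiased on all of $[0,1]$.

We specify each biased algorithm by two *levels* $Z_0(h)<Z_1(h)$. The sender transmits the index of a level nearest to $y$, and the receiver outputs that level. However ties are broken,
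$$R(y)=\mathbb E\big[\min_i\,(Z_i(h)-y)^2\big].$$

### 6.1 The $x\in\{0,1/2,1\}$ Case

Let one shared bit choose between the pairs of levels $(-1,\sqrt2-1)$ and $(1-\sqrt2,1)$. Then $R(0)=(\sqrt2-1)^2$ and $R(\pm1)=(2-\sqrt2)^2/2$. Both equal $3-2\sqrt2$, so the cost matches Theorem 4.

### 6.2 The $x\in[0,1]$ Case

#### 6.2.1 One shared bit

Let the bit choose between $(-4/5,2/5)$ and $(-2/5,4/5)$. The midpoints $\pm1/5$ of these pairs divide $[-1,1]$ into three closed intervals, and $R$ is convex on each. Its maximum is therefore attained at $\pm1/5$ or $\pm1$. At each of these points the absolute error is $1/5$ or $3/5$ with equal probability. Thus $\max R=1/5$, and the cost is $1/20$.

#### 6.2.2 The optimal algorithm

Let $h$ be uniform on $[-1,1]$, and let $s$ be the point of $[-1/2,1/2]$ nearest to $h$. Use the levels
$$Z_0(h)=-\frac{e^{-s}}{\sqrt e},\qquad Z_1(h)=\frac{e^{s}}{\sqrt e}.\tag{3}$$
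Appendix A computes two moments to show that $R$ equals $1/(2e)$ on a central interval, and checks that it is no larger elsewhere.

**Theorem 8.** *The levels (3) have cost $1/(8e)$, matching Theorem 5.*

#### 6.2.3 Bounded shared randomness

Cut $[-1,1]$ into $2^\ell$ equal intervals, called *cells*. The shared bits select a cell, and the parties use as levels the averages $\overline Z_0,\overline Z_1$ of (3) over that cell. For a given input, averaging can increase the error only in the one cell where the message changes. Appendix B bounds that increase.

**Theorem 9.** *This algorithm uses $\ell$ shared bits and no private randomness, and its cost is at most*
$$\frac18\Big(\frac1e+4^{-\ell}\Big).$$
*For $\ell=8$, this is less than $0.045987$.*

## 7 Discussion

We have proved all the bounds in Table 1 and closed the gap for biased algorithms with unlimited shared randomness.

Inequality (1) also answers the question in [1] of whether private randomness helps biased algorithms. Applied conditionally on $h$, it shows that rounding to the nearer of the receiver's two conditional means is at least as good on every input. Hence private randomness never helps, and the optimal biased cost with $\ell$ shared bits lies between $1/(8e)$ and $1/(8e)+4^{-\ell}/8$.

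We do not determine that cost exactly for each $\ell$. For short seeds, tuned levels can do better than Theorem 9. At $\ell=4$, for example, the theorem gives about $0.04647$, while the text of [1] reports a numerical solution of cost about $0.04611$. It would also be interesting to find an analogue of (3) for messages of several bits.

## A Analysis of the Optimal Algorithm

*Proof of Theorem 8.* The variable $s$ has mass $1/4$ at each of $\pm1/2$ and density $1/2$ between them. The midpoint of the levels is $T(h)=\sinh(s)/\sqrt e$. It ranges over $[-\gamma,\gamma]$, where $\gamma=(1-1/e)/2$.

For $|y|\le\gamma$, write $y=\sinh(\tau)/\sqrt e$ with $|\tau|\le1/2$. A nearest level is $Z_1$ when $h<\tau$ and $Z_0$ otherwise. The two atoms of $s$ give the estimates $1/e$ and $-1/e$, so
$$\mathbb E[\widehat y]=\frac1{2\sqrt e}\Big(\int_{-1/2}^{\tau}e^{s}\,ds-\int_\tau^{1/2}e^{-s}\,ds\Big)=\frac{\sinh\tau}{\sqrt e}=y,$$
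$$\mathbb E[\widehat y^{\,2}]=\frac1{2e^2}+\frac1{2e}\Big(\int_{-1/2}^{\tau}e^{2s}\,ds+\int_\tau^{1/2}e^{-2s}\,ds\Big)=\frac{\cosh2\tau}{2e}=y^2+\frac1{2e}.$$
Thus $R(y)=1/(2e)$.

For $y\in[\gamma,1]$, the level $Z_1$ is always nearest. So $R(y)=\mathbb E[(Z_1-y)^2]$ is a convex parabola with vertex at
$$\mathbb E[Z_1]=\frac14\Big(1+\frac1e\Big)+\frac12\Big(1-\frac1e\Big)=\frac{1+\gamma}2.$$
This is the midpoint of $[\gamma,1]$, so $R(y)\le R(\gamma)=1/(2e)$ there. The interval $[-1,-\gamma]$ is symmetric. Dividing by $4$ gives the cost. ∎

## B Analysis of the Algorithm of Section 6.2.3

*Proof of Theorem 9.* Put $n=2^\ell$ and fix $y$. Let $R$ be the error function of (3), and let $\overline R$ be that of the averaged levels. For any index $J(h)\in\{0,1\}$ that is constant inside each cell, Jensen's inequality on each cell gives
$$\overline R(y)\le\mathbb E[(\overline Z_J-y)^2]\le\mathbb E[(Z_J-y)^2].\tag{4}$$
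If $|y|\ge\gamma$, one index is nearest for every $h$. Taking it as $J$ gives $\overline R(y)\le R(y)\le1/(2e)$.

Otherwise write $y=T(\tau)$ as in Appendix A. Choose a cell endpoint $\tau'$ with $|\tau'-\tau|\le1/n$, and take $J=\mathbf 1_{h<\tau'}$. This differs from the nearest index $\mathbf 1_{h<\tau}$ only for $h$ between $\tau$ and $\tau'$.

Let $D=\cosh(1/2)/\sqrt e=(1+1/e)/2$, so that $4D^2<2$. The gap $Z_1-Z_0$ is at most $2D$, and $T$ is $D$-Lipschitz. Hence
$$\big|(Z_1-y)^2-(Z_0-y)^2\big|=2(Z_1-Z_0)\,|T(h)-T(\tau)|\le2|h-\tau|.$$
Since $h$ has density $1/2$, inequality (4) yields
$$\overline R(y)\le R(y)+\frac12\int_0^{1/n}2v\,dv=\frac1{2e}+\frac1{2n^2}.$$
Divide by $4$. ∎
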